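# A friction–length law for the breakdown of superlubricity in edge-driven chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Frenkel-Kontorova chain pulled slowly from one edge and derive the relation between its length and its friction force from the equations of motion. For any mass, damping and smooth substrate, the tension along a steadily sliding chain sweeps through the invariant circles of the static twist map. The length spent on these circles obeys a parameter-free bound, which is an equality on the smooth Diophantine ones, and each gap between circles produces a dissipative wall. For a weak sinusoidal substrate we obtain the position, height and shape of every principal jump of the friction force. The critical length for superlubricity has a correction proportional to the square root of the corrugation, larger than the linear correction proposed so far.

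## I. Introduction

Two crystals with mismatched lattices can slide with very little friction. The Frenkel-Kontorova (FK) chain is the simplest description of this superlubric state [1]: if an incommensurate chain is stiff enough, its ground states form a continuous family and it is not pinned [2]. Superlubricity has been observed in centimetre-long nanotubes [3], which raises the question of how long a superlubric slider can be.

Ma et al. [4] and Benassi et al. [5] showed that edge driving sets a limit. Viscous drag stretches the chain until a region becomes commensurate with the substrate, and the friction then jumps. Consider a chain of stiffness $K$ and spacing $a_c$, pulled at velocity $V_0$ with drag $m\eta V_0$ per particle, on a substrate of period $a_s>a_c$ and amplitude $U_0$. They proposed

$$N_{cr}=\frac{K(a_s-a_c)}{m\eta V_0}\Big[1-\beta\frac{K_{int}}{K}+O\Big(\frac{K_{int}^2}{K^2}\Big)\Big],\tag{1}$$

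where $K_{int}=U_0(2\pi/a_s)^2$ and $\beta=a_s/[2\pi(a_s-a_c)]$. Equation (1) combines a force balance on the last particle with a friction law whose second-order coefficient is fitted. The simulations of Ref. [5] also show further jumps in longer chains.

Related work has addressed elastic limits in two-dimensional contacts [6–8] and the onset of sliding in end-driven chains [9]. The drag of a uniformly driven chain is known to be governed by its hull function [10,11], and an analogous mobility appears for interfaces in periodic media [12]. A diffusion equation has been derived for overdamped chains on a vanishing substrate [13]. To our knowledge, the friction–length relation of an edge-driven chain has not been derived.

Here we derive it in the limit of long chains and slow driving, without excluding inertia or stick-slip. For a weak substrate we prove that (1) must be replaced in this limit by

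$$N_{cr}=\frac{K(a_s-a_c)}{m\eta V_0}\Big[1-C_*\beta\sqrt{K_{int}/K}+o\big(\sqrt{K_{int}/K}\big)\Big],\qquad C_*\simeq1.38.\tag{2}$$

Section II introduces the model and Section III states the results. Section IV proves the general law. Section V treats the walls and the weak-substrate limit, and Section VI gives numerical estimates. Conclusions follow.

## II. The model

We measure lengths in units of $a_s$ and forces in units of $Ka_s$. The equations of motion are

$$f_j:=m\ddot x_j+\gamma\dot x_j=p_j-p_{j-1}-V'(x_j),\qquad 1\le j\le N,\tag{3}$$

with tensions

$$p_0=0,\qquad p_j=x_{j+1}-x_j-a\quad(0<j<N),\qquad p_N=k(vt-x_N).$$

Here $a=a_c/a_s$, the potential $V$ is smooth with period one, and $m\ge0$, $\gamma>0$, $k>0$, $v>0$. The reflection $x\to-x$, $a\to-a$ turns pushing into pulling, so both are covered.

A *steady sliding state* is a solution with $x_j(t+1/v)=x_j(t)+1$. Such states always exist. Indeed $x_j-vt$ solves a damped linear system with a positive definite stiffness matrix and a bounded periodic forcing, so Schauder's fixed point theorem applies.

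Write $\langle\cdot\rangle$ for the time average. We define the friction force, the viscous force on a rigid chain, and the normalized dissipation of particle $j$ by

$$F_N=\langle p_N\rangle,\qquad \Lambda_N=\gamma vN,\qquad M_j=\langle\dot x_j^2\rangle/v^2\ge1 .$$

Let $T_j=\oint p_j\,dx_j=\oint p_j\,dx_{j+1}$ be the work transmitted by bond $j$ in one period, with $T_0=0$ and $T_N=\oint p_N\,dx_N$. We call it the mean tension. Multiplying (3) by $\dot x_j$ and integrating gives

$$T_j-T_{j-1}=\gamma vM_j,\qquad T_N=F_N.\tag{4}$$

The tension profile is recorded by the measure $\nu_N=\gamma v\sum_j\delta_{T_j}$, of total mass $\Lambda_N$.

Put $z_j=(x_j,p_j)$ and $z_0=(x_1-a,0)$. Over one period each $z_j$ traces a loop around the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$. Equation (3) becomes

$$z_j=S(z_{j-1})+(0,f_j),\qquad S(x,p)=\big(x+p+a,\;p+V'(x+p+a)\big).\tag{5}$$

Static configurations are the orbits of the area-preserving map $S$. This map commutes with $p\to p+1$ on the cylinder.

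The forces $f_j$ are controlled by the dissipation. Let $\tilde M_j=M_{j-1}+M_j+M_{j+1}$, omitting absent terms. Differentiating the right side of (3) gives $\langle\dot f_j^2\rangle\le Cv^2\tilde M_j$. Integration by parts gives $\langle f_j^2\rangle=\gamma^2\langle\dot x_j^2\rangle-m\langle\dot x_j\dot f_j\rangle$. Hence, for $v\le1$,

$$\langle f_j^2\rangle\le Cv^2\tilde M_j,\qquad \max_t f_j^2\le Cv\tilde M_j.\tag{6}$$

Constants $C$ never depend on $N$.

We use three facts about minimal configurations, that is, those whose energy cannot be lowered by moving finitely many particles [2,14].

- Each has a mean spacing $\ell$.
- For irrational $\ell$, those with spacing $\ell$ are totally ordered.
- For rational $\ell$, the periodic ones are totally ordered, and the others are asymptotic to periodic ones.

Two ordered static configurations that touch must coincide, since the equation forces the neighbours to touch too. It follows that an ordered continuous family of static configurations, taking every value at every site, consists of minimal ones. To see this, slide the family from above and from below onto a minimizer with the same end values as a given member.

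By a *circle* we mean an $S$-invariant graph $p=P(x)$ with irrational mean spacing $\ell$. Its *action* is $T=\int_0^1P\,dx$. By the above, there is at most one circle for each $\ell$. Distinct circles are disjoint, and $T$ increases with $\ell$, so we label them $\Gamma_T$. They are uniformly Lipschitz, because the increasing map $\varphi(x)=x+P(x)+a$ satisfies $\varphi+\varphi^{-1}=2x+V'$.

A *hull function* is a continuous increasing solution of

$$h(\theta+\ell)-2h(\theta)+h(\theta-\ell)=V'(h(\theta)),\qquad h(\theta+1)=h(\theta)+1.\tag{7}$$

It parametrizes the circle through $P(h(\theta))=h(\theta+\ell)-h(\theta)-a$. If $\Gamma_T$ has a hull function in $H^1_{loc}$, we set

$$M=\int_0^1h'^2\,d\theta,\qquad \mu(T)=1/M\le1.\tag{8}$$

For every other $T$ we set $\mu(T)=0$. Let $\mathcal K$ be the set of actions of Kolmogorov-Arnold-Moser (KAM) circles: those with $\ell$ Diophantine, $h$ smooth and $h'>0$.

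## III. Breakdown of superlubricity

The driving spring may itself stick and slip. A spring dragging a point through the force field $P$ reads the Prandtl-Tomlinson force

$$F_k(T)=\int_0^1p^*(\xi)\,d\xi,\qquad p^*(\xi)=\max\{p:\ p\le P(\xi-p/k)\}.$$

If $k+P'\ge0$, the substitution $\xi=x+P(x)/k$ gives $F_k(T)=T$. This holds for every circle when $k\ge1$. For a given friction force $F$, let

$$\mathcal E=\{T:\ \Gamma_T\text{ exists},\ \min P>0,\ F_k(T)<F\}.$$

**Theorem 1.** *Take any sequence of steady sliding states with $N\to\infty$ and $\Lambda_N\to\Lambda\in(0,\infty)$.*

*(a) If $\mathcal K$ has positive measure, $F_N$ is bounded. If $\mu=0$ almost everywhere, $F_N\to\infty$.*

*Suppose now that $F_N\to F<\infty$ and $\nu_N\to\nu$. Let $[T_{in},T_{out}]$ be the smallest interval that supports $\nu$.*

*(b) The measure $\nu$ has a density $\nu'\le\mu$, and $\nu'=\mu$ almost everywhere on $\mathcal K\cap[T_{in},T_{out}]$.*

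*(c) Almost every $T\in\mathcal K\cap\mathcal E$ lies in $[T_{in},T_{out}]$. Consequently*

$$\int_{\mathcal K\cap\mathcal E}\mu\,dT\ \le\ \Lambda\ \le\ \int_0^F\mu\,dT.\tag{9}$$

*(d) If $m=0$, then $\nu$ is carried by $\mathcal E$, and the upper bound improves to $\int_{\mathcal E}\mu\,dT$.*

Thus the chain spends $\mu\,dT/(\gamma v)$ particles in raising its tension by $dT$ across KAM circles, whatever its mass. It crosses intervals without circles in a negligible fraction of its length. For $m=0$, the two bounds differ only through non-KAM circles with finite $M$.

For a weak substrate the bounds agree to the order at which the jumps appear. Take $V=u(1-\cos2\pi x)$ with $u=U_0/(Ka_s^2)$. Let $\mathsf K(\kappa)$ and $\mathsf E(\kappa)$ be the complete elliptic integrals of modulus $\kappa$, and put

$$C_*=2-\int_0^1\Big(\frac{\pi}{\mathsf E(\kappa)}-2\Big)\frac{d\kappa}{\kappa^2}\simeq1.38 .\tag{10}$$

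**Theorem 2.** *Fix $a\notin\mathbb Z$, $k>0$, $m\ge0$ and $\gamma>0$. Let $T^{(1)}<T^{(2)}<\dots$ be the positive elements of $\mathbb Z-a$. Fix $j\ge1$ and $\lambda\ne0$, and let $F$ be any limit of the friction force as $N\to\infty$ with*

$$\Lambda=T^{(j)}-(2j-1)C_*\sqrt u+\lambda\sqrt u .\tag{11}$$

*Then, as $u\to0$,*

$$\frac{F-T^{(j)}}{\sqrt u}\to\operatorname{sign}(\lambda)\,\frac{4\mathsf E(\kappa)}{\pi\kappa},\qquad\text{where}\quad|\lambda|=\pi\int_\kappa^1\frac{d\kappa'}{\kappa'^2\,\mathsf E(\kappa')}.\tag{12}$$

As $\lambda$ crosses zero, the limit in (12) jumps from $-4/\pi$ to $4/\pi$. In physical units, for $a_c<a_s$, the $j$th principal jump has position and height

$$m\eta V_0N_j=K(ja_s-a_c)-(2j-1)C_*\sqrt{KU_0},\qquad \Delta F=\frac8\pi\sqrt{KU_0},\tag{13}$$

up to $o(\sqrt{KU_0})$. The case $j=1$ is Eq. (2).

## IV. Analytic treatment

### A. Upper bound on the tension density

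Assume that $F_N$ is bounded and $\nu_N\to\nu$. We look at the chain from a typical particle.

Choose $j$ uniformly in $\{1,\dots,N\}$. Consider the sequence $(z_{j+i},T_{j+i},M_{j+i})_{i\in\mathbb Z}$, with loops parametrized by $s=vt$. Out-of-range entries occur with vanishing probability and may be filled arbitrarily.

By (4), the mean of $M_j$ is $F_N/\Lambda_N$, which is bounded. The loop $z_j$ has an $H^1$ norm controlled by $M_j$, $M_{j+1}$ and $T_j$. The laws are therefore tight for uniform convergence of loops, and a subsequence converges to a shift-invariant law. By (4) and (6), almost surely in the limit,

$$z_{i+1}(s)=S(z_i(s)),\qquad \int_0^1x_i'^2\,ds\le M_i,\qquad \oint p_i\,dx_i=T .$$

Here $T$ does not depend on $i$ and has law $\nu/\Lambda$.

Let $\psi\ge0$ be continuous with compact support. For fixed $R$, the sum $\sum_j\psi(T_j)\min(T_j-T_{j-1},\gamma vR)$ is at most $\int\psi\,dT+o(1)$. Letting $N$ and then $R$ tend to infinity gives

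$$\Lambda\,\mathbb E[\psi(T)\bar M]\le\int\psi\,dT,\qquad \bar M=\lim_{n\to\infty}\frac1n\sum_{i<n}M_i .\tag{14}$$

We used the ergodic theorem to replace $M_0$ by $\bar M$. Since $\bar M\ge1$, the measure $\nu$ is absolutely continuous.

**Lemma 1.** *Almost surely, the limiting loops trace the circle $\Gamma_T$, and $\bar M\ge1/\mu(T)$.*

*Proof.* We first show that the static configurations $x(s)=(x_i(s))_i$ are ordered. For rational $s_0$, let

$$\tau_i=\min\{s\in\mathbb R:\ x_i(s)=x_i(s_0)\}.$$

This is a stationary sequence. Suppose $\tau_i\le\min(\tau_{i-1},\tau_{i+1})$. Then $x(\tau_i)$ equals $x(s_0)$ at site $i$ and is no larger at the two neighbours. The static equation forces equality at both, so $\tau_{i\pm1}=\tau_i$.

Hence any strict descent of the sequence $\tau_i$ continues forever in the same direction. For a stationary sequence this has probability zero, so $\tau_i$ does not depend on $i$.

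The first passage time to a level increases strictly with the level. Therefore the sign of $x_i(s_1)-x_i(s_0)$ does not depend on $i$ for rational $s_0,s_1$. By continuity the whole family is ordered. By Section II it consists of minimal configurations, with a common spacing $\ell$.

Suppose $\ell=r/q$ is rational. The stationary sequence $x_{i+q}(s)-x_i(s)-r$ tends to zero, so it vanishes. The family takes every value at site $0$, so it is the entire ordered set of periodic minimizers, and $\ell$ determines $T$. This accounts for countably many values of $T$, which have probability zero.

For irrational $\ell$, the family is likewise the entire set of minimizers with spacing $\ell$. It is thus invariant under shifts of $i$. So $x_{i+1}=\varphi(x_i)$, and the loops trace $\Gamma_T$.

Let $\vartheta$ be Poincaré's monotone semiconjugacy, $\vartheta\circ\varphi=\vartheta+\ell$, and let $h$ be its inverse, possibly with jumps. Given an integer $Q$, choose $s_0<\dots<s_Q=s_0+1$ with $\vartheta(x_0(s_r))=\theta_0+r/Q$. Choose $\theta_0$ so that no point $\theta_0+r/Q+i\ell$ is a jump of $h$. Then

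$$M_i\ge\sum_{r<Q}\frac{\big[h(\theta_0+\frac{r+1}Q+i\ell)-h(\theta_0+\frac rQ+i\ell)\big]^2}{s_{r+1}-s_r}.$$

Average over $i$, using equidistribution and $\sum_r(s_{r+1}-s_r)^{-1}\ge Q^2$. This gives

$$\bar M\ge Q^2\int_0^1[h(\theta+1/Q)-h(\theta)]^2d\theta\qquad\text{for every }Q.$$

So $h$ is an $H^1_{loc}$ hull function and $M\le\bar M$. ∎

Lemma 1 and (14) give $\nu'\le\mu$. This proves the second statement of (a) and the upper bound in (9).

They also show that $\nu$-almost every $T$ is *attained*: along the subsequence, there are sites $j_N$ with $T_{j_N}\to T$ whose loops converge uniformly to $\Gamma_T$.

### B. The length needed to cross a KAM circle

We must now exclude that slip events or phonons carry the tension across KAM circles in too few particles. In this subsection $F_N$ need not be bounded.

Fix $T_*\in\mathcal K$. We use the Birkhoff normal form near a smooth Diophantine circle [15]. For any order, and we take order 50, it provides smooth area-preserving coordinates $(\theta,I)$ with $\Gamma_{T_*}=\{I=0\}$ and

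$$S(\theta,I)=(\theta+\Omega(I),I)+O(I^{50}).\tag{15}$$

The construction starts from $x=h(\theta)$, $p=P(x)+I/h'(\theta)$. The later changes of variable are generated by Hamiltonians of order $I^2$. Hence

$$\partial_pI=h'(h^{-1}(x))+O(I),\qquad\Omega(0)=\ell,\qquad \Omega'(0)=b:=\int_0^1\frac{d\theta}{h'(\theta)h'(\theta+\ell)}>0 .\tag{16}$$

Put $\delta=N^{-1/48}$. Let $g$ be smooth and nondecreasing, equal to $0$ below $-1$ and to $1$ above $1$. Define $G_0=g(I/\delta)$ near the circle, extended by $0$ below it and by $1$ above it. Define the smoothed tension density

$$\rho_N(T)=\frac{\gamma v}{\delta}\sum_jg'\Big(\frac{T_j-T}{\delta}\Big),\qquad\int\rho_N\,dT=\Lambda_N .$$

**Lemma 2.** *Let $G(x,p)=\sum_nG_0(x,p-n)$, where $n$ runs either over $\{0\}$ or over all $n\ge0$. For $0\le i<i'\le N$ and large $N$,*

$$\langle G(z_{i'})\rangle-\langle G(z_i)\rangle\le M\sum_n\rho_N(T_*+n)+C\delta(1+F_N).\tag{17}$$

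*Proof.* By (15), $G\circ S-G=O(\delta^{49})$ everywhere. Equation (5) then gives

$$G(z_j)-G(z_{j-1})=f_j\,\partial_pG(z_j)+O(\delta^{-2}f_j^2+\delta^{49}).$$

Integrating by parts in time, the inertial term $m\langle\ddot x_j\,\partial_pG(z_j)\rangle$ is $O(\delta^{-2}v^2\tilde M_j)$. Summing over $j$ with (4) and (6), we obtain

$$\langle G(z_{i'})\rangle-\langle G(z_i)\rangle=\gamma\sum_{i<j\le i'}\langle\dot x_j\,\partial_pG(z_j)\rangle+O(\delta(1+F_N)).\tag{18}$$

Let $L=\lceil\delta^{-6}\rceil$. Call a site $j\le N-L-1$ *good* if

$$M_j,\ M_{j+1},\ M_{j+L}\le\delta^{-4}\qquad\text{and}\qquad M_l\le\sqrt N\quad\text{for }j\le l\le j+L+1 .$$

By Markov's inequality and $\sum M_j\ge N$, at most $C\delta^4\sum M_j$ sites are not good. By the Cauchy-Schwarz inequality, they contribute to (18) at most

$$C\delta^{-1}\gamma v\sum_{\text{not good}}\sqrt{M_j}\le C\delta F_N .$$

A good site contributes only if its loop meets a band where $G$ varies. Suppose it meets the band $|I|\le\delta$. The translated bands are treated identically.

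By (6), $|f_l|\le C\delta^{12}$ at all times for $j<l\le j+L$. At any time when $|I(z_j)|\le3\delta$, the coordinate $I$ therefore drifts by $O(\delta^6)$ over the next $L$ sites. It follows that

$$x_{j+L}-x_j=L\,\Omega(I(z_j))+O(1).\tag{19}$$

The left side varies by at most $\sqrt{M_j}+\sqrt{M_{j+L}}\le2\delta^{-2}$ over a period. Since $b>0$, the value of $I(z_j)$ varies by $O(\delta^4)$. By continuity the loop never leaves $|I|\le3\delta$, so this holds for the whole loop.

The loop has length $O(\delta^{-2})$, and the coordinates preserve area. Hence, at every time,

$$T_j-T_*=\oint I\,d\theta=I(z_j)+O(\delta^2).$$

With (16), this yields

$$\partial_pG(z_j)=\delta^{-1}g'\Big(\frac{T_j-T_*}\delta\Big)h'(h^{-1}(x_j))+O(1).$$

However irregular the motion, the particle advances by exactly one substrate period per cycle. Therefore

$$\langle\dot x_j\,h'(h^{-1}(x_j))\rangle=v\int_0^1h'(h^{-1}(x))\,dx=vM .$$

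So site $j$ contributes its own term of $M\rho_N(T_*)$, with an error at most $C\gamma v\sqrt{M_j}\le C(T_j-T_{j-1})$.

These sites have $|T_j-T_*|\le2\delta$ and $T_j-T_{j-1}\le\delta$. Their errors thus sum to $O(\delta)$ in each band, and at most $F_N+3$ bands are involved. The remaining terms of $\rho_N$ are nonnegative, which proves (17). ∎

### C. Completion of the proof of Theorem 1

*Part (a).* Suppose $F_N\to\infty$ along a subsequence. For $T_*\in\mathcal K$, apply (17) between sites $0$ and $N$, summing over all $n\ge0$. Since $G(x,p)\ge p-C$ and $G(z_0)$ is bounded,

$$\liminf_N F_N^{-1}\sum_n\rho_N(T_*+n)\ge\mu(T_*).$$

Integrate over $T_*\in\mathcal K\cap[0,1)$. Fatou's lemma gives $\int_{\mathcal K\cap[0,1)}\mu\le\lim\Lambda_N/F_N=0$. As $\mathcal K$ is periodic and $\mu>0$ on it, $\mathcal K$ is null.

*Part (b).* Let $T_*\in\mathcal K\cap(T_{in},T_{out})$. There are attained actions on both sides of $T_*$. For large $N$, $G_0$ equals $0$ on one of the corresponding loops and $1$ on the other. So (17) gives $\liminf\rho_N(T_*)\ge\mu(T_*)$.

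For every interval $J$ we have $\int_J\rho_N\to\nu(J)$. Fatou's lemma gives $\nu'\ge\mu$ almost everywhere on $\mathcal K\cap(T_{in},T_{out})$.

*Part (c).* Let $T_*\in\mathcal K\cap\mathcal E$. If $T_*<T_{in}$, use site $0$, where $G_0=0$ because $\min P>0$, and an attained loop. Again $\liminf\rho_N(T_*)\ge\mu(T_*)$.

If $T_*>T_{out}$, use an attained loop and site $N$, summing over all $n\ge0$. Whenever $G(z_N)<1$,

$$p_N\le P(vt-p_N/k)+C\delta .$$

The largest solution of this inequality decreases to $p^*(vt)$ as $\delta\to0$. Whenever $G(z_N)\ge1$, we have $p_N\le p^*(vt)+CG(z_N)$. Averaging gives

$$F_N\le F_k(T_*)+C\langle G(z_N)\rangle+o(1).$$

Since $F_k(T_*)<F$, (17) implies $\liminf\sum_n\rho_N(T_*+n)>0$.

The integral of $\rho_N$ outside $[T_{in},T_{out}]$ tends to zero. By Fatou's lemma, both cases occur only on null sets. Together with (b), this proves (9).

*Part (d).* For $m=0$ all particles move forward, by the no-passing argument [16]. Explicitly, decrease a time shift $t_0$ from infinity until $x(t+t_0)$ first touches $x(t)$. The contact propagates along the chain to site $N$, where the extra force $kvt_0$ excludes it if $t_0>0$. So $f_j\ge0$. By (5), if $z_j$ is on or above a circle at some time, so are all later $z_l$ at that time.

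Let $T\in(T_{in},T_{out})$ be attained. If $\min P\le0$, then at some time $z_0$, and hence every $z_j$, is on or above $\Gamma_T$. This is impossible, because a lower circle is attained.

A higher circle is also attained, so $z_N$ is always strictly above $\Gamma_T$. That is, $x_N+P(x_N)/k<vt$. Every $x\le x_N(t)$ has already been visited, so it too satisfies $x+P(x)/k<vt$. Hence $p_N(t)>p^*(vt)$ and $F\ge F_k(T)$. As $F_k$ is strictly increasing, $\nu$-almost every $T$ lies in $\mathcal E$. ∎

## V. Domain wall features

### A. Walls at rational spacings

Let $J\subset(T_{in},T_{out})$ be an interval containing no circle. By Theorem 1, only $o(N)$ sites have $[T_{j-1},T_j]$ meeting $J$. By (4), their dissipation nevertheless accounts for a force of at least $|J|$. They form a dissipative wall.

Let $e(\ell)$ be the ground-state energy per particle at spacing $\ell$, a convex function. A circle has action $T=e'(\ell)$ [17]. Mather proved that $e$ has a corner at $r/q$ unless there is an invariant graph made of periodic orbits with that spacing [18]. The tensions between the two one-sided derivatives then contain no circle.

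Apart from that exceptional case, a wall therefore forms at *every* rational spacing strictly inside the range traversed by the chain. Its force is at least $e'(r/q+)-e'(r/q-)$, the width of the corresponding step of the equilibrium devil's staircase. The integer walls are the ones resolved by Theorem 2, which we now prove.

### B. Sliding states near commensuration

Write $W=1-\cos2\pi x$ and $\ell=n+\omega$, with $n$ an integer and $0<|\omega|\le1/2$. Put

$$\sigma=\frac{|\sin\pi\omega|}{\pi},\qquad w=\frac u{\sigma^2},\qquad Df(\theta)=\frac{f(\theta+\omega/2)-f(\theta-\omega/2)}{\sigma}.$$

Equation (7) reads $\mathcal R(h):=D^2h-wW'(h)=0$.

Let $H$ be the increasing pendulum solution of $H''=wW'(H)$ with $H(0)=0$ and $H(\theta+1)=H(\theta)+1$. Explicitly,

$$H'=\frac{2\mathsf K}{\pi}\sqrt{1-\kappa^2\cos^2\pi H},\qquad \sqrt w=\frac{\kappa\mathsf K}\pi .\tag{20}$$

**Lemma 3.** *Fix $w_0$. For small $u$, suppose that $w\le w_0$ and $|\sin\pi l\omega|\ge u^{2/3}l^{-2}$ for all integers $l\ge1$. Then there is an analytic hull function with $\|h-H\|_{C^2}\le Cu^{2/3}$.*

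The Diophantine condition excludes a set of $\omega$ of measure $O(u^{2/3})$.

*Proof.* We use the Newton scheme of Levi and Moser [19], keeping track of the constants. Norms are suprema on complex strips.

For $w\le w_0$, the function $H$ is analytic on a fixed strip, where $H'$ is bounded away from zero and

$$H=\theta-\frac{w}{2\pi}\sin2\pi\theta+O(w^2).$$

The operators $D^2$ and $\partial^2$ agree on the first two terms. On periodic analytic functions they differ by $O(\omega^2)$. So the initial error is

$$\varepsilon_0=\|\mathcal R(H)\|\le C\omega^2w^2\le Cu^2/\sigma^2 .$$

On functions of zero mean, $D^{-1}$ has norm at most $Cd\,s^{-3}$ with a loss $s$ of strip width, where $d=\sigma u^{-2/3}$.

Given $h$, put $A(\theta)=h'(\theta+\omega/2)h'(\theta-\omega/2)$ and solve

$$D(A\,D\zeta)=-h'\mathcal R(h).$$

The right side has zero mean. The constant in the first integration is chosen so that $D\zeta$ has zero mean. Thus $\|\zeta\|\le Cd^2s^{-6}\|\mathcal R(h)\|$.

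The identity $h'[D^2(h'\zeta)-\zeta D^2h']=D(AD\zeta)$ gives

$$\mathcal R(h+h'\zeta)=\zeta\,\mathcal R(h)'-w\big[W'(h+h'\zeta)-W'(h)-W''(h)h'\zeta\big].$$

Successive errors therefore obey $\varepsilon_{i+1}\le Cs_i^{-12}(d^2+wd^4)\varepsilon_i^2$. We have

$$d^2\varepsilon_0\le Cu^{2/3},\qquad wd^4\varepsilon_0\le Cu^{1/3}.$$

With $s_i$ proportional to $2^{-i}$, the iteration converges for small $u$. The total correction is $O(d^2\varepsilon_0)$ on a smaller strip, which also keeps $h'$ away from zero at every step. ∎

To convert spacings into tensions, we need the derivative of the action along the set of circles. At a KAM circle it is

$$dT/d\ell=1/b.\tag{21}$$

Indeed, as $\ell'\to\ell$ the circle of spacing $\ell'$ converges uniformly to that of spacing $\ell$, by the Lipschitz bound and uniqueness. Let $\delta$ now be the maximum of $|I|$ on it. Its orbits satisfy $x_L-x_0=L\ell'+O(1)$, so (19) gives $\Omega(I)=\ell'+O(\delta^6)$ at each of its points. Both $I$ and the difference of actions $\oint I\,d\theta$ then equal $(\ell'-\ell)/b+O(\delta^2)$, which proves (21).

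### C. Position and height of the jumps

Let $y$ be the signed distance from $T$ to the nearest point of $\mathbb Z-a$, divided by $\sqrt u$. Define

$$\mu_0(y)=0\quad\text{for }|y|\le\frac4\pi,\qquad \mu_0(y)=\frac{\pi^2}{4\mathsf E\mathsf K}\quad\text{for }|y|=\frac{4\mathsf E}{\pi\kappa},\quad 0<\kappa<1.$$

Since $d(\mathsf E/\kappa)/d\kappa=-\mathsf K/\kappa^2$,

$$\mu_0\,|dy|=\frac{\pi\,|d\kappa|}{\kappa^2\mathsf E},\qquad \int_0^\infty(1-\mu_0)\,dy=C_* .\tag{22}$$

Fix a large $R$. Let $\mathcal G\subset\mathcal K$ be the set of actions of the circles of Lemma 3 with $|\omega|\ge\sqrt u/R$. We claim that, over one period in $T$,

$$\lim_{R\to\infty}\limsup_{u\to0}\frac1{\sqrt u}\int\big(|\mu-\mu_0|+|\mu1_{\mathcal G}-\mu_0|\big)\,dT=0.\tag{23}$$

We treat three regions.

*Near commensuration*, $\sqrt u/R\le|\omega|\le R\sqrt u$. Lemma 3 and (20) give, uniformly and up to $o(1)$,

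$$\frac{|\omega|}{\sqrt u}=\frac\pi{\kappa\mathsf K},\qquad M=\frac{4\mathsf E\mathsf K}{\pi^2},\qquad b=\frac{\pi^2\mathsf E}{4\mathsf K^3(1-\kappa^2)}.$$

Moreover

$$T-(n-a)=\int_0^1[h(\theta+\omega)-h(\theta)]h'\,d\theta=\omega M(1+o(1)),$$

so $|y|\to4\mathsf E/(\pi\kappa)$. These limiting expressions satisfy $dy/d(\omega/\sqrt u)=1/b$, as do the exact circles by (21). The excluded values of $\omega/\sqrt u$ have measure $O(u^{1/6})$. Hence $\mathcal G$ fills the corresponding range of $y$ up to measure $o(1)$, and $\mu\to\mu_0$ on it.

*Far from commensuration*, $|\omega|\ge R\sqrt u$. Here $h'=1+O(w+u^{2/3})$, so

$$\mu\,\frac{dT}{d\ell}=\frac1{Mb}\ge1-O(w+u^{2/3}).$$

Integrating over $\ell$, these circles contribute at least $1-2R\sqrt u-C\sqrt u/R-o(\sqrt u)$ to $\int\mu\,dT$, with $C$ independent of $R$. They lie in a range of $T$ of length at most $1-2R\sqrt u+o(\sqrt u)$, because $M\ge1$. Since $\mu\le1$ and $1-\mu_0$ is integrable, this range contributes nothing to (23).

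*The core.* The remaining range shrinks to $|y|\le4/\pi$ as $R\to\infty$. It suffices to show that every circle in it has $|y|\ge4/\pi-o(1)$.

Take $\omega>0$, the other sign being symmetric. Put $q(x)=\varphi(x)-x-n$. Then $q>0$, and $q\le C\sqrt u$ because the circle lies below those of the first region. Along an orbit, $q_{i+1}-q_i=V'(x_{i+1})$. By the trapezoidal rule, the quantity

$$\mathcal H_i=q_i^2-q_iV'(x_i)-2V(x_i)$$

changes by $O(uq_i^3)$ per step, and so by $O(u^2)$ per turn around the cylinder. Each turn passes within $O(\sqrt u)$ of a zero of $V$, where $\mathcal H\ge-Cu^{3/2}$. Hence $q^2\ge2V-Cu^{3/2}$ everywhere, and

$$T-(n-a)=\int_0^1q\,dx\ge\int_0^1\sqrt{2V}\,dx-o(\sqrt u)=\frac4\pi\sqrt u-o(\sqrt u).$$

This proves (23).

It remains to check the edges. On $\mathcal G$ we have $P'=h'(\theta+\omega)/h'(\theta)-1=o(1)$, so $F_k(T)=T$ for small $u$. For $\ell$ near $a$ we have $P=\ell-a+O(u^{2/3})$. Some circle with action $O(u^{2/3})$ therefore has $\min P>0$, and so do all higher ones. Thus $\mathcal G\cap(Cu^{2/3},F)\subset\mathcal K\cap\mathcal E$.

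By (23), the lower bound in (9) keeps $F$ bounded as $u\to0$, and both bounds give

$$\Lambda=\int_0^F\mu_0\,dT+o(\sqrt u).\tag{24}$$

Below $T^{(j)}$ there are $j-1$ complete resonances and one half resonance. For $F=T^{(j)}+y\sqrt u$ with $y$ bounded, (22) turns the right side of (24) into

$$T^{(j)}-(2j-1)C_*\sqrt u+\sqrt u\int_0^y\mu_0\,dy'+o(\sqrt u).$$

The last integral is nondecreasing in $y$, and strictly increasing where it is nonzero. Comparison with (11) gives (12) and proves Theorem 2. ∎

The half-width $4\sqrt u/\pi$ is the classical equilibrium threshold of Frank and van der Merwe [20]. The constant $C_*$ is larger than $4/\pi$ because the drag per particle diverges as this threshold is approached. The jump height in (13) supplies a derivation and a coefficient for the scaling $\sqrt{KK_{int}}$ of the wall dissipation reported in Ref. [5].

## VI. Critical length estimation for simulated and experimental systems

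The main simulations of Ref. [5] use units with $K=a_c=m=1$, and $a_s=1.618$, $U_0=0.02$, $m\eta V_0=5.12\times10^{-4}$. Without any substrate correction, the critical length would be about $1210$. Equation (13) gives about $826$, with no fitted parameter. The reported values are about $750$ [5] and $800$ [4]. We also predict a jump of $0.36$ from a force of $0.44$, consistent with the reported near doubling.

This comparison is only indicative. Those simulations have finite velocity, a soft driving spring and $K_{int}/K\simeq0.3$, where omitted terms of order $U_0$ can shift the length by a hundred particles or more.

For double-walled nanotubes, the parameters adopted in Refs. [4,5] correspond to $K_{int}/K\simeq(1\text{–}2)\times10^{-3}$ and $\beta\simeq2.4$. The substrate correction in (1) is then at most about $0.5\%$. The correction in (2) is $10$–$15\%$.

## VII. Conclusions

We have related the friction of a long, slowly pulled FK chain to the invariant circles of its static map. The circles set the length needed to build up tension, and the gaps between them set the forces of the walls. For a weak substrate this determines all principal jumps of the friction force and gives a square-root correction to the critical length.

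The results concern periodic sliding states at zero temperature, with $N\to\infty$ at fixed $Nv$ taken before $u\to0$. We have not addressed the stability of these states or chaotic sliding. At finite corrugation, (9) is a pair of bounds: we have not shown that non-KAM circles with finite $M$ have measure zero, and the edge conditions are proved sharp only without inertia. Neither gap affects the weak-substrate law (12).
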